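\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\BPer}{BPer}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}

\title{Moment Equations for Isoperiodic Sets of\\ Nodal Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

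\begin{document}
\maketitle

\begin{abstract}
A theorem of Ogilvie says that the isoperiodic sets of spectral curves of the sinh-Gordon equation pass as manifolds through curves with nodes on the unit circle, and decides when they cross the nodal locus transversally.
We give a short and elementary proof.
A Cauchy integral shows that the isoperiodic sets are defined by the vanishing of moments over fixed contours that avoid the nodes.
The rank of these equations is then found by counting the roots of a polynomial.
It also follows, with no induction on the genus, that the discrete invariant of Hasse, Ogilvie and Schmidt takes all permissible values.
\end{abstract}

\section{Introduction}

A spectral curve of the sinh-Gordon equation carries a plane of meromorphic differentials with imaginary periods.
Their periods span a plane in $\bbR^g$ with a complex structure.
Hasse, Ogilvie and Schmidt~\cite{HOS26} studied the isoperiodic sets of nonsingular curves on which this plane is fixed, either alone or together with its complex structure.
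Ogilvie~\cite[Theorem~3.3]{Ogi26} proved that, under a nondegeneracy condition, these sets continue through curves with nodes on $\bbS^1$ as manifolds of dimensions $3$ and $1$, and determined which nodes they open to first order.
The purpose of this paper is to give a simpler proof of that result, which is Theorem~\ref{thm:main} below.

The difficulty lies in the $B$-cycles that run through the nodes.
In~\cite{Ogi26} their periods are shown to be smooth by the reciprocity law and the theory of abelian differentials on degenerating curves~\cite{HN20}.
Their derivatives are obtained as limits of residues at colliding branch points, and the resulting conditions are then solved together with the Whitham equations.

We instead hold the vector $x$ of $B$-periods fixed and ask which curves carry a differential with these periods.
The answer is that certain moments $\sum_j x_j\int_{A_j}\lambda^k\,\dd\lambda/\nu$ must vanish (Lemma~\ref{lem:cauchy}).
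The $A$-cycles stay away from the nodes, so these equations are smooth and can be differentiated under the integral sign at the nodal curve itself.
A linear relation among their derivatives amounts to a single polynomial that vanishes at every nondegenerate node (Lemma~\ref{lem:rank}).
All the assertions of the theorem follow by comparing its degree with the number of such nodes.
Apart from Cauchy's formula and the implicit function theorem, we rely only on the fact that a holomorphic differential with zero $A$-periods is zero.
No result of~\cite{Ogi26} or~\cite{HOS26} is used in the proof.

The tools have a history of their own.
Cauchy integrals subject to moment conditions are the standard representation of the $g$-function of Deift, Venakides and Zhou~\cite{DVZ97}.
Tovbis and Venakides~\cite{TV08} write them as integrals over loops, and use that differentiating with respect to a simple branch point produces the Cauchy kernel at that point.
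In~\cite{TV10} they continue the $g$-function across changes of genus.
Our degree count is dual to the one behind the compatibility equation for Whitham deformations~\cite{CS16,HOS26}, and we handle the normalization of the curve by scaling and rotation, as in~\cite{HOS26}.
For constant mean curvature tori, the opening of nodes goes back to Ercolani, Kn\"orrer and Trubowitz~\cite{EKT93} and Jaggy~\cite{Jag94}; later work, including that of Kewlin on a single node, is surveyed in~\cite{Ogi26}.
What is new here is the use of moments as defining equations for these isoperiodic sets, and the computation of their rank at nodal curves.

Section~\ref{sec:background} fixes definitions, Section~\ref{sec:moments} derives the moment equations, and Section~\ref{sec:rank} proves the theorem.
Section~\ref{sec:triples} applies the same equations to reprove~\cite[Theorem~4.3]{Ogi26} on the values of the discrete invariant.

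\subsection{Background}
\label{sec:background}

The definitions follow~\cite{HOS26,Ogi26}, and $g\geq2$ throughout.
Let $L[k,l]$ be the complex span of $\lambda^k,\dots,\lambda^l$, which is zero if $l<k$.
The real polynomials $\calP^m_\bbR\subset L[0,m]$ are the fixed points of the involution $f^*(\lambda)=\lambda^m\overline{f(1/\bar\lambda)}$.

Let $\calU^g$ consist of those $a\in\calP^{2g}_\bbR$ with $a(0)=1$ such that the real function $\lambda^{-g}a$ on $\bbS^1$ is positive somewhere, and such that every multiple root of $a$ is a double root on $\bbS^1$ at which this function has a local minimum.
These polynomials are monic.
They form an open subset of an affine space of dimension $2g-1$, with tangent space
\[
T=\{\dot a\in\calP^{2g}_\bbR\mid \dot a(0)=0\}.
\]
We write $a\in\calU^g_n$ if there are exactly $n$ double roots $\alpha_1,\dots,\alpha_n$, and call them the nodes.
Let $\calN_j$ be the set of $\tilde a$ near $a$ that have a double root near $\alpha_j$.
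It is the zero set of the local minimum value of $\lambda^{-g}\tilde a$ near $\alpha_j$, a smooth function of $\tilde a$ with derivative $\dot a\mapsto\alpha_j^{-g}\dot a(\alpha_j)$.
Hence $\calN_j$ is a hypersurface and
\[
T_a\calN_j=\{\dot a\in T\mid\dot a(\alpha_j)=0\}.
\]

The compact curve $\Sigma_a$ given by $\nu^2=\lambda a(\lambda)$ has the involutions $\sigma(\lambda,\nu)=(\lambda,-\nu)$ and $\rho(\lambda,\nu)=(1/\bar\lambda,\bar\lambda^{-g-1}\bar\nu)$.
To choose cycles on it, we group the roots of $a$ into $g$ disjoint subsets of $\bbC^\times$ that are symmetric under $\lambda\mapsto1/\bar\lambda$.
These are the nodes, the closures of the maximal arcs of $\bbS^1$ on which $\lambda^{-g}a<0$, and simple paths joining each pair of roots $\alpha,1/\bar\alpha$ off $\bbS^1$.
Thicken them to disjoint symmetric closed topological discs $K_1,\dots,K_g\subset\bbC^\times$ with smooth boundaries.
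Each disc contains two roots, counted with multiplicity, so its positively oriented boundary lifts to a closed curve $A_j$ on $\Sigma_a$.
We keep the same discs for all polynomials near $a$.

Since $\partial K_j$ meets $\bbS^1$ where $\lambda^{-g}a>0$, and $\rho$ fixes the points of $\Sigma_a$ lying there, $\rho$ maps $A_j$ to itself and reverses its orientation.
From $\rho^*(\lambda^k\,\dd\lambda/\nu)=-\overline{\lambda^{g-1-k}\,\dd\lambda/\nu}$ we obtain
\begin{equation}
\label{eq:reality}
\overline{\int_{A_j}\lambda^k\,\frac{\dd\lambda}{\nu}}
=\int_{A_j}\lambda^{g-1-k}\,\frac{\dd\lambda}{\nu}
\qquad\text{for }k\in\bbZ.
\end{equation}
The part of $\Sigma_a$ over $K_j$ is an annulus, or two discs joined at a node.
Choose $\xi_j\in A_j$, and let $B_j$ run from $\sigma(\xi_j)$ to $\xi_j$ over $K_j$ and return over the exterior of the discs.
At a node, this is a path in the normalization between the two points over the node.
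Up to a common sign and the addition of $A$-cycles, neither of which affects the definitions below, these are the $B$-cycles dual to the $A_j$ in~\cite{Ogi26}.

For $b\in L[0,g+1]$ put $\Theta_b=b\,\dd\lambda/(\lambda\nu)$, and let $\calB_a$ be the space of $b\in\calP^{g+1}_\bbR$ such that $\Theta_b$ has zero $A$-periods.
By~\eqref{eq:reality}, the same condition in $L[0,g+1]$ defines $\calB_a\otimes\bbC$.
The $A$-period around a node $\alpha_j$ is a nonzero multiple of $b(\alpha_j)$, by the residue theorem.
So the elements of $\calB_a\otimes\bbC$ vanish at the nodes, and for them
\[
\BPer_a(b)=-i\left(\int_{B_1}\Theta_b,\dots,\int_{B_g}\Theta_b\right)
\]
is finite.
We will see in Section~\ref{sec:moments} that $\BPer_a$ embeds $\calB_a$ in $\bbR^g$, and that $b\mapsto b(0)$ is an isomorphism $\calB_a\to\bbC$.
The latter gives $\calB_a$ a complex structure $J$.
We thus have a real plane and a complex line,
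\[
\Pi_a=\BPer_a[\calB_a]\subset\bbR^g,
\qquad
\ell_a=\{\BPer_a(b-iJb)\mid b\in\calB_a\}\subset\bbC^g.
\]
The \emph{isoperiodic sets} $\calU^g(a)$ and $\calU^g(a,\tau)$ are the components through $a$ of the level sets of $\tilde a\mapsto\Pi_{\tilde a}$ and $\tilde a\mapsto\ell_{\tilde a}$, respectively.
As in~\cite{HOS26,Ogi26}, we consider them locally, with the cycles carried from $a$ to its neighbors.

Finally, for a basis $b_1,b_2$ of $\calB_a\otimes\bbC$ and a node $\alpha_j$, set
\[
D_j=b_1'(\alpha_j)b_2''(\alpha_j)-b_2'(\alpha_j)b_1''(\alpha_j).
\]
Neither the condition $D_j\neq0$ nor the common roots of $b_1,b_2$ and their orders depend on the basis.
We call the latter the common roots of $\calB_a$.

\section{Describing the Periods by Moments}
\label{sec:moments}

In this section we write down the inverse of $\BPer_a$, by one formula for nonsingular and nodal curves, and read off equations for the isoperiodic sets.
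We need the following fact.
\begin{equation}
\label{eq:classical}
\text{If $u\in L[0,g-1]$ and $u\,\dd\lambda/\nu$ has zero $A$-periods, then $u=0$.}
\end{equation}
Indeed, the periods around the nodes force $u$ to vanish there, so the differential is holomorphic on the normalization.
The remaining $A_j$ are the $A$-cycles of a canonical homology basis of the normalization, and on a compact Riemann surface a holomorphic differential with zero $A$-periods vanishes~\cite[Chapter~2, Section~2]{GH94}.

For $x\in\bbC^g$ we define a linear functional, its moments, and its Cauchy integral by
\[
I_x(f)=\frac1{4\pi}\sum_{j=1}^g x_j\int_{A_j}f(\lambda)\,\frac{\dd\lambda}{\nu},
\qquad
m_k(a,x)=I_x(\lambda^k),
\qquad
F_x(z)=I_x\Big(\frac{\lambda}{\lambda-z}\Big).
\]
The contours avoid the roots of $a$.
Therefore the moments are smooth in $a$, and $F_x$, which is holomorphic off the curves $\partial K_j$, is in particular holomorphic at every root of $a$.
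Equation~\eqref{eq:reality} gives
\begin{equation}
\label{eq:conjugate}
\overline{m_k(a,x)}=m_{g-1-k}(a,\bar x).
\end{equation}
By~\eqref{eq:classical}, the linear map $x\mapsto(m_0,\dots,m_{g-1})$ is invertible.
Hence
\[
V_a=\{x\in\bbC^g\mid m_k(a,x)=0\text{ for }1\leq k\leq g-2\}
\]
is two-dimensional with coordinates $m_0,m_{g-1}$, and it is invariant under conjugation.

\begin{lemma}
\label{lem:cauchy}
Let $a\in\calU^g$.
For each $x\in V_a$ there is a polynomial $b_x\in L[0,g+1]$ such that
\begin{equation}
\label{eq:ode}
b_x=\lambda aF_x'+\tfrac12(\lambda a'-a)F_x
\end{equation}
both inside and outside the discs.
Its coefficients of $\lambda^0$ and $\lambda^{g+1}$ are $-\frac12m_0(a,x)$ and $-\frac12m_{g-1}(a,x)$.
The map $x\mapsto b_x$ is an isomorphism $V_a\to\calB_a\otimes\bbC$ with inverse $\BPer_a$, and $b_{\bar x}=b_x^*$.
\end{lemma}

\begin{proof}
Put $y=\nu/\lambda$, so that the integrand of $F_x(z)$ is $\dd\lambda/((\lambda-z)y)$.
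Write $F^{\mathrm{in}}$ and $F^{\mathrm{out}}$ for $F_x$ inside and outside the discs.
Moving the contour continues both functions across $\partial K_j$, and Cauchy's formula gives
\begin{equation}
\label{eq:jump}
yF^{\mathrm{in}}-yF^{\mathrm{out}}=\tfrac i2x_j
\qquad\text{near }A_j.
\end{equation}
Because $y^2=a/\lambda$, we have
\[
\dd(yF_x)=\Big(\lambda aF_x'+\tfrac12(\lambda a'-a)F_x\Big)\frac{\dd\lambda}{\lambda\nu}.
\]
The jump~\eqref{eq:jump} is constant, so the bracket has no jump and defines an entire function $b_x$.
From $F_x(0)=m_0$ we get $b_x(0)=-\frac12m_0$.
Near infinity,
\[
F_x=-\sum_{k\geq1}m_k\lambda^{-k}=-m_{g-1}\lambda^{1-g}+O(\lambda^{-g}),
\qquad\text{so}\qquad
b_x=-\tfrac12m_{g-1}\lambda^{g+1}+O(\lambda^g).
\]
Thus $b_x$ is a polynomial with the stated coefficients.

The differential $\Theta_{b_x}$ has the primitive $yF^{\mathrm{in}}$ over the discs, so its $A$-periods vanish.
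Over their exterior it has the primitive $yF^{\mathrm{out}}$.
Both primitives are odd under $\sigma$, and the first vanishes at both points over a node.
Integrating along the two halves of $B_j$ therefore gives
\[
\int_{B_j}\Theta_{b_x}=2(yF^{\mathrm{in}})(\xi_j)-2(yF^{\mathrm{out}})(\xi_j)=ix_j,
\]
that is, $\BPer_a(b_x)=x$.

By~\eqref{eq:classical}, an element of $\calB_a\otimes\bbC$ is determined by its coefficients of $\lambda^0$ and $\lambda^{g+1}$.
Every such pair of coefficients occurs for some $b_x$, so $x\mapsto b_x$ is surjective.
By~\eqref{eq:conjugate}, the pair is the same for $b_{\bar x}$ and $b_x^*$, so these polynomials are equal.
\end{proof}

It follows that $\BPer_a$ maps $\calB_a$ isomorphically onto $V_a\cap\bbR^g$.
For each $\omega\in\bbC$ there is exactly one $b\in\calB_a$ with $b(0)=\omega$, namely $b_x$ for the vector $x$ with moments $(-2\omega,0,\dots,0,-2\bar\omega)$.
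Both $x$ and $b_x$ are smooth in $a$.
In particular, at a nodal curve our $\calB_a$ and $\BPer_a$ are the continuous extensions from nonsingular curves that are used in~\cite{Ogi26}.

\begin{corollary}
\label{cor:equations}
For $a\in\calU^g$ we have $\ell_a=\{x\in V_a\mid m_{g-1}(a,x)=0\}$.
Fix a generator $x$ of $\ell_a$, and for $\tilde a$ near $a$ define
\[
M_r(\tilde a)=\big(m_1(\tilde a,x),\dots,m_r(\tilde a,x)\big)\in\bbC^r.
\]
Then $\Pi_{\tilde a}=\Pi_a$ if and only if $M_{g-2}(\tilde a)=0$, and $\ell_{\tilde a}=\ell_a$ if and only if $M_{g-1}(\tilde a)=0$.
\end{corollary}

\begin{proof}
If $b\in\calB_a$ has the coefficients $(\omega,\bar\omega)$ at $\lambda^0$ and $\lambda^{g+1}$, then $b-iJb$ has the coefficients $(2\omega,0)$.
With Lemma~\ref{lem:cauchy} this gives the description of $\ell_a$, and hence the last equivalence.
The plane $\Pi_a$ is spanned by $\Real x$ and $\Imag x$, so it equals $\Pi_{\tilde a}$ exactly when $x\in\Pi_{\tilde a}\otimes\bbC=V_{\tilde a}$.
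\end{proof}

\section{Rank and Transversality at Nodal Curves}
\label{sec:rank}

It remains to find the rank of $\dd M_r$ at $a$, on $T$ for smoothness and on $T_a\calN_j$ for transversality.
Lemma~\ref{lem:rank} does this for both values of $r$ at once, and Theorem~\ref{thm:main} is then a matter of counting.

Fix $a\in\calU^g_n$ and a generator $x$ of $\ell_a$.
We use the subscripts $+$ and $-$ in place of $x$ and $\bar x$.
By Section~\ref{sec:moments},
\begin{equation}
\label{eq:vanishing}
I_+=0\ \text{ on }L[1,g-1],
\qquad
I_-=0\ \text{ on }L[0,g-2],
\end{equation}
and $b_+$ and $b_-=b_+^*$ form a basis of $\calB_a\otimes\bbC$ with
\begin{equation}
\label{eq:degrees}
b_+(0)\neq0,\quad\deg b_+\leq g,
\qquad\qquad
b_-(0)=0,\quad\deg b_-=g+1.
\end{equation}
We compute $D_j$ in this basis.
Let $p$ be the greatest common divisor of $b_+$ and $b_-$, and let $d=\deg p$.

\begin{lemma}
\label{lem:rank}
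Suppose that every node is a simple root of $p$, and let $(r,s)$ be $(g-2,3)$ or $(g-1,1)$.
For $S\subset\{1,\dots,n\}$ put
\[
T_S=\{\dot a\in T\mid\dot a(\alpha_j)=0\text{ for }j\in S\},
\qquad
n_S=\#\{j\notin S\mid D_j\neq0\}.
\]
Then $\dd M_r[T_S]$ has real codimension $\max(0,d-n_S-s)$ in $\bbC^r$.
\end{lemma}

\begin{proof}
The codimension is the dimension of the space of complex linear relations among the $r$ components of $\dd M_r$ and their $r$ conjugates on $T_S$.
Differentiating under the integral sign gives $\dd m_k(\dot a)=-\frac12I_x(\lambda^k\dot a/a)$.
So by~\eqref{eq:conjugate} the linear combinations in question are
\[
R(\dot a)=I_+\Big(u_+\frac{\dot a}{a}\Big)+I_-\Big(u_-\frac{\dot a}{a}\Big),
\qquad
u_+\in L[1,r],\quad u_-\in L[g-1-r,g-2].
\]
We regard $R$ as a complex linear functional on $L[0,2g]$, and we must find the pairs $(u_+,u_-)$ for which it vanishes on
$T_S\otimes\bbC=\{\dot a\in L[1,2g-1]\mid\dot a(\alpha_j)=0\text{ for }j\in S\}$.

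We first turn this into conditions at the roots of $a$.
Since $\dd(\lambda^{k+1}/\nu)$ has no periods, $I_\pm(\lambda^{k+1}a'/a)=(2k+1)I_\pm(\lambda^k)$.
Hence $R(a)=R(\lambda a')=0$ by~\eqref{eq:vanishing}.
The polynomials $a$ and $\lambda a'$ vanish at the nodes and span a complement of $L[1,2g-1]$ in $L[0,2g]$.
So it is equivalent to ask that $R$ vanish on all $\dot a\in L[0,2g]$ with $\dot a(\alpha_j)=0$ for $j\in S$.
By partial fractions, this space has the basis
\begin{equation}
\label{eq:basis}
a,
\qquad
\frac{\lambda a}{\lambda-\alpha}\quad\text{for each root $\alpha$ of $a$},
\qquad
\frac{\lambda a}{(\lambda-\alpha_j)^2}\quad\text{for }j\notin S.
\end{equation}
The polynomial $\lambda\,(u_\pm(\lambda)-u_\pm(z))/(\lambda-z)$ lies in $L[1,\deg u_\pm]$, so $I_\pm$ annihilates it by~\eqref{eq:vanishing}.
Therefore
\[
G(z):=I_+\Big(\frac{\lambda u_+}{\lambda-z}\Big)+I_-\Big(\frac{\lambda u_-}{\lambda-z}\Big)
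=u_+(z)F_+(z)+u_-(z)F_-(z).
\]
Evaluating $R$ on~\eqref{eq:basis}, we see that $(u_+,u_-)$ is a relation if and only if
\begin{equation}
\label{eq:conditions}
G(\alpha)=0\quad\text{for each root $\alpha$ of $a$},
\qquad
G'(\alpha_j)=0\quad\text{for }j\notin S.
\end{equation}

Consider the first of these conditions.
By~\eqref{eq:ode}, inside the discs
\[
\frac{u_+b_++u_-b_-}{a}=\frac{\lambda a'}{2a}\,G+\text{holomorphic},
\]
and $\lambda a'/a$ has a simple pole at every root of $a$, whether simple or double.
So the condition says that $a$ divides $u_+b_++u_-b_-$.
By~\eqref{eq:degrees} this polynomial has degree less than $2g$, so the condition says that it is zero.
Equivalently,
\begin{equation}
\label{eq:w}
(u_+,u_-)=\frac wp\,(b_-,-b_+)
\end{equation}
for a polynomial $w$.
By~\eqref{eq:degrees} again, this pair lies in $L[1,r]\times L[g-1-r,g-2]$ exactly when
\begin{equation}
\label{eq:w space}
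w\in L[1,d-3]\quad\text{if }r=g-2,
\qquad
w\in L[0,d-2]\quad\text{if }r=g-1.
\end{equation}
In both cases $w$ ranges over the span of $\max(0,d-s)$ consecutive monomials.

Now consider the second condition.
Let $W=F_+F_-'-F_-F_+'$.
From~\eqref{eq:w} and~\eqref{eq:ode},
\[
G=\frac wp\,(b_-F_+-b_+F_-)=\frac{\lambda a}{p}\,wW.
\]
At a node we have $a=a'=0$, so there the derivatives of~\eqref{eq:ode} are
\[
b_\pm'=\tfrac12\lambda a''F_\pm,
\qquad
b_\pm''=2\lambda a''F_\pm'+\tfrac12(\lambda a'')'F_\pm.
\]
This gives $D_j=\alpha_j^2a''(\alpha_j)^2W(\alpha_j)$.
As $a/p$ vanishes at $\alpha_j$ with derivative $a''(\alpha_j)/(2p'(\alpha_j))$, we obtain
\begin{equation}
\label{eq:G prime}
G'(\alpha_j)=\frac{D_j\,w(\alpha_j)}{2\alpha_j\,a''(\alpha_j)\,p'(\alpha_j)}.
\end{equation}
Thus the relations correspond to those $w$ in~\eqref{eq:w space} that vanish at $n_S$ given distinct points of $\bbS^1$.
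They form a space of dimension $\max(0,d-n_S-s)$.
\end{proof}

\begin{theorem}[{Ogilvie~\cite[Theorem~3.3]{Ogi26}}]
\label{thm:main}
Let $g\geq2$, $1\leq n\leq g$ and $a\in\calU^g_n$.
Assume that the common roots of $\calB_a$ are exactly the nodes $\alpha_1,\dots,\alpha_n$, each of first order, and that $D_1,\dots,D_{n-1}$ are nonzero.
Then the following hold near $a$.
\begin{enumerate}
\item[(i)]
$\calU^g(a)$ is a submanifold of $\calU^g$ of dimension $3$, and it meets each of $\calN_1,\dots,\calN_n$ transversally at $a$.
\item[(ii)]
$\calU^g(a,\tau)$ is a submanifold of $\calU^g$ of dimension $1$, and it meets $\calN_n$ transversally at $a$.
For $j<n$, it meets $\calN_j$ transversally at $a$ if and only if $D_n\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:rank} with $d=n$.
For $S=\emptyset$ we have $n-n_S\leq1\leq s$, so $M_r$ is a submersion at $a$.
Near $a$ its zero set is therefore a submanifold of dimension $2g-1-2r=s$, with tangent space $\ker\dd M_r$.
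By Corollary~\ref{cor:equations}, this submanifold is $\calU^g(a)$ for $s=3$ and $\calU^g(a,\tau)$ for $s=1$.

Transversality to $\calN_j$ means that $\ker\dd M_r+T_{\{j\}}=T$, or equivalently that $\dd M_r$ is still surjective on $T_{\{j\}}$.
By Lemma~\ref{lem:rank}, this holds if and only if $n-n_{\{j\}}\leq s$.
But $n-n_{\{j\}}$ equals $2$ if $j<n$ and $D_n=0$, and equals $1$ in all other cases.
Taking $s=3$ gives (i), and taking $s=1$ gives (ii).
\end{proof}

\begin{remark}
The same count applies under weaker hypotheses.
Keep the assumption that the nodes are common roots of first order, but allow further common roots and allow $n=0$.
Let $\delta=d-n_\emptyset$, which is the number of further common roots, with multiplicity, plus the number of nodes with $D_j=0$.
If $\delta\leq s$, then the corresponding isoperiodic set is a submanifold of dimension $s$ near $a$.
It fails to be transverse to $\calN_j$ exactly when $\delta=s$ and $D_j\neq0$.
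For example, the conclusion of (i) still holds when two of the $D_j$ vanish.
\end{remark}

\begin{remark}
The proof also gives the relative speeds at which the nodes open.
In the setting of Theorem~\ref{thm:main}, let $\dot a$ be tangent to $\calU^g(a,\tau)$, and define $R$ by~\eqref{eq:w} for any $w\in L[0,n-2]$.
Expanding $\dot a$ in the basis~\eqref{eq:basis} for $S=\emptyset$ and using~\eqref{eq:G prime} yields
\[
0=R(\dot a)=\sum_{j=1}^n\frac{w(\alpha_j)}{p'(\alpha_j)}\cdot\frac{D_j\,\dot a(\alpha_j)}{\alpha_j^2\,a''(\alpha_j)^2}.
\]
By Lagrange interpolation, the second factor is independent of $j$.
This agrees with the formula for $\dot a(\alpha_j)$ in~\cite[Lemma~3.2(i)]{Ogi26}.
\end{remark}

\section{Realizing the Isoperiodic Invariants}
\label{sec:triples}

Let $\calH^g_0$ be the open set of $a\in\calU^g$ with no roots on $\bbS^1$.
Such an $a$ is called doubly periodic if the lattice $\Lambda=\Pi_a\cap\bbZ^g$ has rank $2$.
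Here the $A_j$ are to be adapted in the sense of~\cite[Section~3]{HOS26}, that is, to encircle symmetric paths joining the paired roots, as ours do.
Write a basis of $\Lambda$ as the rows of a $2\times g$ matrix, reduce it modulo $2$, and count how many columns equal each of the three nonzero vectors of $\bbF_2^2$.
These counts, in decreasing order, are the \emph{triple} of $a$.

The moment equations show quickly that all triples occur.
We check the rank at a nodal curve and then choose rational periods nearby, which is the strategy of~\cite{EKT93,Jag94}.
Like Lawrence~\cite{Law16} in his treatment of a question of Serre, we take the nodal curve to be rational.

\begin{theorem}[{Ogilvie~\cite[Theorem~4.3]{Ogi26}}]
Let $n_1\geq n_2\geq n_3\geq0$ be integers with $n_2\geq1$ and $n_1+n_2+n_3\leq g$.
Then some doubly periodic $a\in\calH^g_0$ has the triple $(n_1,n_2,n_3)$.
\end{theorem}

\begin{proof}
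Let $p=\lambda^g+1$ and $a_0=p^2\in\calU^g_g$.
The polynomial $b_+$ has degree at most $g$ and vanishes at the $g$ nodes, so we may take $b_+=p$ and $b_-=\lambda p$.
Then $D_j=2p'(\alpha_j)^2\neq0$ for all $j$, and $M_{g-1}$ is a submersion at $a_0$ by Lemma~\ref{lem:rank}.

For small $t>0$ the polynomial $a_t=a_0+t\lambda^g$ lies in $\calH^g_0$, and $\ell_{a_t}$ has a generator $x_t$ that is continuous in $t\geq0$.
Fix $t>0$ so small that the map $M_{g-1}$ formed with $x_t$ is a submersion at $a_t$.
By the implicit function theorem and Corollary~\ref{cor:equations}, every $x$ close to $x_t$ generates $\ell_a$ for some $a\in\calH^g_0$ close to $a_t$.

Consider the integer $2\times g$ matrices whose columns modulo $2$ are $n_1$ copies of $(1,0)$, $n_2$ copies of $(0,1)$, $n_3$ copies of $(1,1)$, and otherwise zero.
If $v_1,v_2$ denote the rows, the vectors $(v_1+iv_2)/N$ with $N$ a positive integer are dense in $\bbC^g$.
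Choosing $x$ of this form, we get $a\in\calH^g_0$ for which $\Pi_a$ is spanned by $v_1$ and $v_2$, so $a$ is doubly periodic.
Since $n_1,n_2\geq1$, the vectors $v_1,v_2$ are independent modulo $2$.
The integer matrix that expresses them in a basis of $\Lambda$ is therefore invertible modulo $2$.
It only permutes the nonzero vectors of $\bbF_2^2$, and so the triple of $a$ is $(n_1,n_2,n_3)$.
\end{proof}

\end{document}
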